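\documentclass[11pt,a4paper]{article}

\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\usepackage[noabbrev]{cleveref}

\newcommand{\mpl}{M_\mathrm{Pl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oo}{\mathcal{O}}

\title{Superfluid Relaxation of the Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Khoury, Sakstein and Solomon showed that a Lorentz-violating superfluid has a Minkowski solution for an arbitrarily large vacuum energy, and left open whether it is an attractor. We show that it is not, and construct a superfluid for which flat space is a global attractor. The action contains a linear potential, a convex kinetic function, and an extrinsic-curvature term that gives the conformal mode positive kinetic energy. For any cosmological constant, every flat or open Friedmann or Bianchi~I solution containing matter exists for all future time, and its curvature tends to zero. On a three-torus the cancellation extends, with no symmetry assumed, to solutions that last forever with bounded expansion. Matter continues to gravitate: one example has the radiation and matter eras as attractors, and another reproduces the $\Lambda$CDM expansion history exactly for every value of the vacuum energy. Gravitational waves are massless and luminal, there is no ghost or gradient instability, and Newtonian gravity is recovered without screening.}

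\begin{document}
\maketitle

\section{Introduction}

The vacuum energy of known particles exceeds the observed energy density of the Universe by many orders of magnitude, and it changes at each order in perturbation theory. A self-tuning field that cancelled it, whatever its value, would remove this problem. Weinberg's no-go theorem~\cite{Weinberg} excludes such a cancellation if all fields settle to constants, so self-tuning models use fields that depend on space or time.

Evading the theorem is only a first step. The cancellation must be reached from generic initial data, it must spare radiation and matter, and it must leave gravity stable and close to general relativity (GR). The fab four~\cite{Fab4} screen matter along with the vacuum energy. Well-tempered and tadpole models~\cite{AppLin,KhanTaylor,Tadpole} have low-curvature attractors, with a matter era as a transient. Slow relaxation~\cite{Abbott,MukRan} empties the Universe, which a further sector must then reheat~\cite{Alberte,GKR,Martens}. Vector-field models can combine the expansion law $H=1/2t$ with Newtonian dynamics~\cite{EmeKli}. Radiation and matter eras have also been obtained with singular functions of the curvature~\cite{Bauer} and with conformally coupled scalars~\cite{BraxVal}. Recent work still lists as open the construction of a selective mechanism that also meets the gravitational-wave and stability constraints~\cite{Mu} (see also Ref.~\cite{Tian}). Proposals based on global constraints~\cite{Sequester,Lapse} form a separate class, which we do not consider.

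Our starting point is the superfluid of Khoury, Sakstein and Solomon (KSS)~\cite{KSS}. Their theory has massless tensors and one ghost-free phonon, and it has a Minkowski solution for an arbitrarily large cosmological constant $\Lambda$. They noted that this solves the problem only if that solution is an attractor, and left the question open.

In this paper we answer the question in the negative, and then change the theory so that the answer is positive. Let $\phi$ be the phase of the superfluid, and define
\begin{equation}
v=\sqrt{-g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi}\,;\qquad u_\mu=-\frac{\partial_\mu\phi}{v}\,;\qquad K=\nabla_\mu u^\mu\,;\qquad A_\mu=u^\nu\nabla_\nu u_\mu\,.
\end{equation}
The action is
\begin{equation}\label{eq:action}
S=\mpl^2\int\dd^4x\sqrt{-g}\left[\frac R2-\Lambda-\phi+P(v)+\frac12\left(\frac23+c\right)K^2+\frac\eta2A_\mu A^\mu\right]+S_\mathrm{matter}\,,
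\end{equation}
with minimally coupled matter, $c>0$ and $0\le\eta<2$. The function $P$ belongs to a large class that includes every $P\propto-v^r$ with $0<r<1$. No parameter is related to $\Lambda$. We establish the following:
\begin{enumerate}
\item Flat space attracts \emph{all} flat or open Friedmann and Bianchi~I solutions that contain matter, including those that start out contracting.
\item On a three-torus, $\Lambda+\phi$ cannot cross zero in any solution, however inhomogeneous. It tends to zero if the solution lasts forever with bounded expansion.
\item For $P\propto-v^{2/3}$ the attractor is $a\propto t^{1/2}$ with radiation and $a\propto t^{2/3}$ with dust. Another choice of $P$ gives the $\Lambda$CDM expansion history for every $\Lambda$.
\item Tensors propagate as in GR, the phonon has no ghost or gradient instability, and the Newtonian limit is standard.
\end{enumerate}
We know of no earlier self-tuning model for which these properties have been shown together, and of no earlier result of the second kind.

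The individual operators in \cref{eq:action} are known. The linear potential underlies the tadpole models of Appleby and Bernardo~\cite{Tadpole}, who found asymptotically flat solutions by series expansion and numerically. It was combined with a $K^2$ term in the ghost condensate~\cite{GC,Starting}. The terms $K^2$ and $A^2$ are those of khronometric gravity, the low-energy limit of Ho\v{r}ava gravity~\cite{Horava,BPS1,BPS2}. The idea of stalling a field with a singular kinetic term is due to Mukohyama and Randall~\cite{MukRan}, whose singularity is in the curvature. The new step is to put these ingredients on the branch $c>0$, where Ho\v{r}ava's parameter is $\lambda=\frac13-c<\frac13$. This branch is known to be ghost-free~\cite{BPS1}, but it is usually discarded because it reverses the sign of the Friedmann equation. That reversal is what drives the relaxation.

In \cref{sec:obstruction} we explain why the KSS solution is not an attractor. \Cref{sec:theory} gives the field equations of the new theory, and \cref{sec:criteria} lists the requirements we place on it. We study fluctuations in \cref{sec:fluct}, prove the attractor results in \cref{sec:solutions}, and conclude in \cref{sec:conc}. Two appendices contain the longer calculations. We set $\mpl=1$ unless it is displayed.

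\section{Obstructions to relaxation}
\label{sec:obstruction}

\subsection{Shift-symmetric media}

The media studied by KSS have four scalars and a Lagrangian $\frac12m^2U$, where $U$ is a smooth function of their first derivatives. Take a flat Friedmann metric with scale factor $a$, and set $\Phi^0=\Phi^0(t)$ and $\Phi^a=x^a$. With $V=a^3$ and $v=\dot\Phi^0>0$, the medium and the cosmological constant have the reduced Lagrangian
\begin{equation}
L(V,v)=V\left(\tfrac12m^2U-\Lambda\right).
\end{equation}
Their combined energy density is $(vL_v-L)/V$ and their pressure is $L_V$, where subscripts denote derivatives. The shift symmetry of $\Phi^0$ conserves the charge $Q=L_v$.

A Minkowski solution is a point $(V,v)$ where the energy density and pressure both vanish. These are exactly the critical points of $f=L/v$, and at such a point $Q=f$. A solution can therefore converge to one of them only if its charge is a critical value of $f$. By Sard's theorem the critical values have measure zero. Adding a fixed amount of barotropic matter changes $L$ by $-V\rho(V)$ and leaves the argument intact.

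For example, the first KSS model is $U=\frac12K_1(1-v^2)^2+\frac12K_2(v/V)^2$. Its Minkowski solution has $v=1$ and $V^{-2}=-4\Lambda/(K_2m^2)$, so it can be approached only if
\begin{equation}
Q^2=-K_2m^2\Lambda\,.
\end{equation}
The tuning has moved from the Lagrangian to the initial data. A similar difficulty is familiar from $q$-theory~\cite{qtheory}.

\subsection{A linear potential}

We therefore give up charge conservation. A linear potential does so mildly, since a shift of $\phi$ is then equivalent to a shift of $\Lambda$. The additive constant in $\phi$ can absorb the vacuum energy, and the three spatial scalars are no longer needed.

In Einstein gravity this is not enough. The Friedmann equation reads $3H^2=\rho+\varepsilon+\Lambda+\phi$, with $\varepsilon$ the kinetic energy of the superfluid, and nothing stops $\phi$ from passing through $-\Lambda$. Suppose instead that $H^2$ had a negative coefficient. Then $-(\Lambda+\phi)$ would be a sum of positive terms. An increasing $\phi$ could not pass $-\Lambda$, and on approaching that value it would force the expansion rate to zero. The $K^2$ term in \cref{eq:action} supplies this sign.

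\section{Superfluids with a positive conformal mode}
\label{sec:theory}

We require $P$ to be smooth for $v>0$, with
\begin{equation}\label{eq:Pcond}
P_{vv}>0\,;\qquad P(0^+)=0\,;\qquad P_v(0^+)=-\infty\,;\qquad P_v(\infty)=0\,.
\end{equation}
Any finite $P(0^+)$ can be absorbed in $\Lambda$, so the second condition is not a tuning. We use the notation
\begin{equation}
\tau=-P_v\,;\qquad W=v\tau\,;\qquad \varepsilon=vP_v-P\,;\qquad \Sigma=v^2P_{vv}\,;\qquad E=-(\Lambda+\phi)\,.
\end{equation}
The first four quantities are positive by \cref{eq:Pcond}. The charge density $\tau$ has units of time and ranges over $(0,\infty)$, and $v(\tau)$ decreases from $\infty$ to $0$. Moreover,
\begin{equation}\label{eq:Legendre}
\frac{\dd\varepsilon}{\dd\tau}=-v\,;\qquad \varepsilon+W=-P\,,
\end{equation}
so $\varepsilon$ and $W$ tend to zero as $\tau\to\infty$. Conversely, a smooth $v(\tau)$ with $v_\tau<0$ and $v(0^+)=\infty$ defines an allowed $P$ if it is positive and integrable at infinity.

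On the slices of constant $\phi$, let $N$ be the lapse, $\gamma_{ij}$ the metric, $D_i$ its covariant derivative, and $\sigma^2=\sigma_{ij}\sigma^{ij}$ the squared shear. Then $A_i=D_i\ln N$, and a dot denotes $u^\mu\partial_\mu$. Let $\rho$ and $p$ be the energy density and mean pressure of matter in this frame, with the vacuum energy included in $\Lambda$. As shown in \cref{app:eqs}, the Hamiltonian constraint and the Raychaudhuri equation are
\begin{align}
{}^{(3)}\!R&=cK^2+\sigma^2+2\rho+2\varepsilon-2E+\eta\left(2D_iA^i+A^2\right);\label{eq:ham}\\
3c\dot K+cK^2&=2\sigma^2-(2-\eta)\frac{D^2N}{N}+\rho+3p+\varepsilon+3P+2E\,.\label{eq:ray}
\end{align}

One more exact equation follows from the variation $\phi\to\phi+f(\phi)$. This leaves $u_\mu$ unchanged and gives $\delta v=f_\phi v$. Taking $\phi$ as the time coordinate, so that $N=1/v$, we find on closed slices
\begin{equation}\label{eq:charge}
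Q\equiv\int\dd^3x\sqrt\gamma\,\tau\,;\qquad \frac{\dd Q}{\dd\phi}=\int\dd^3x\,N\sqrt\gamma\,.
\end{equation}
The charge grows by the elapsed four-volume, like the time variable of unimodular gravity~\cite{HT}.

Spatial diffeomorphisms are unbroken and give three first-class constraints. The lapse has no time derivative and is determined by \cref{eq:ham}. The theory thus has three degrees of freedom, as the KSS theory does.

\section{Criteria for relaxation}
\label{sec:criteria}

KSS required a Minkowski solution with no tuning of the Lagrangian. We replace this by the first two criteria below. The remaining three follow theirs.
\begin{enumerate}
\item {\bf Attraction}: the curvature tends to zero for any $\Lambda$, with no tuning of parameters or initial data. In view of \cref{sec:obstruction}, we ask that flat space be approached asymptotically, and not that it be a static state of the superfluid.
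\item {\bf Selectivity}: radiation and matter still control the expansion.
\item {\bf Viable gravity}: tensors are massless and luminal, and the Newtonian limit is standard.
\item {\bf Stability}: there is no ghost and no growth faster than the cosmological rate. The response to sources contains no new instantaneous term.
\item {\bf UV insensitivity}: corrections to the action neither spoil the cancellation nor add light modes.
\end{enumerate}
We treat the last three in \cref{sec:fluct} and the first two in \cref{sec:solutions}.

\section{Fluctuations}
\label{sec:fluct}

Consider any flat Friedmann solution, on which $K=3H$. A tensor perturbation $\gamma_{ij}=a^2(e^h)_{ij}$, with $h_{ij}$ transverse and traceless, leaves $N$, $\sqrt\gamma$ and $K$ unchanged. So does a transverse shift. The superfluid therefore contributes nothing to these sectors. Tensors are massless and luminal, and there are no new vector modes.

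\subsection{Stability properties}

For scalars we leave $\phi$ unperturbed and write
\begin{equation}
N=1+n\,;\qquad N_i=\partial_iB\,;\qquad \gamma_{ij}=a^2e^{2\zeta}\delta_{ij}\,.
\end{equation}
Let $q=k/a$ be the physical momentum. We take matter to be a fluid with constant $w=p/\rho>0$ and Goldstone field $\chi$; dust is the limit $w\to0$. The terms in the action that are quadratic in $(\dot\zeta,\dot\chi,n,B)$ are
\begin{equation}
\frac{a^3}{2}\left[c\left(3\dot\zeta-Kn+q^2B\right)^2+\frac23q^4B^2+\left(\Sigma+\eta q^2\right)n^2+\frac{\rho+p}{w}\left(\dot\chi-n\right)^2\right].
\end{equation}
All other terms are at most linear in these variables. This form is positive definite for every $q\neq0$. Eliminating the auxiliary fields $n$ and $B$ minimizes it at fixed $(\dot\zeta,\dot\chi)$, which leaves a positive-definite kinetic matrix. Hence there is no ghost at any wavelength.

The linearized equations are simplest in terms of $n$ and $\delta K$. In \cref{app:eqs} we find, with no further approximation,
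\begin{align}
(\partial_t+K)(\cD n)&=-\cA\,\delta K\,;\label{eq:lin1}\\
c\,(3\partial_t+2K)\,\delta K&=\cB n+\delta\rho+3\delta p\,,\label{eq:lin2}
\end{align}
where
\begin{equation}
\cA=\left(\tfrac23+c\right)q^2+W\,;\qquad \cB=(2-\eta)q^2+3(\rho+p)-\Sigma\,;\qquad \cD=\Sigma+\eta q^2\,.
\end{equation}
At short wavelengths the phonon therefore has frequency
\begin{equation}\label{eq:disp}
\omega_q^2=\frac{\cA\cB}{3c\,\cD}>0\,.
\end{equation}
For $\eta=0$ this gives $\omega_q^2\propto q^4$, as in the KSS theory. For $\eta>0$ it gives the khronometric sound speed, $c_s^2=(2-\eta)(2+3c)/(9c\eta)$, which is superluminal for small $\eta$. \Cref{eq:disp} is positive at all momenta if
\begin{equation}\label{eq:weak}
3(\rho+p)>\Sigma\,.
\end{equation}
In \cref{app:bound} we include the mixing with the fluid and show that the growth rate of the coupled system is bounded independently of $k$. This excludes gradient instabilities.

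\subsection{The weak-field limit}

The superfluid has no anisotropic stress at linear order, so the gauge-invariant potentials satisfy $\Phi=\Psi$ whenever they do in GR. Its comoving density perturbation is $-\cD n$ (see \cref{app:eqs}). The Poisson equation is thus
\begin{equation}
-2q^2\Psi=\delta\rho_\mathrm{com}-\cD n\,,
\end{equation}
where $\delta\rho_\mathrm{com}$ is the comoving density perturbation of matter. On scales where the background evolution is negligible, \cref{eq:lin1,eq:lin2} can be solved for a source of frequency $\omega$, giving
\begin{equation}
-2q^2\Psi=\delta\rho_\mathrm{com}+\frac{\cD}{\cB}\,\frac{\omega_q^2}{\omega_q^2-\omega^2}\,(\delta\rho+3\delta p)\,.
\end{equation}
At large $q$ we have $\cD/\cB\to\eta/(2-\eta)$. Slow, non-relativistic sources therefore obey Newton's law, with
\begin{equation}
G_\mathrm{N}=\frac{1}{8\pi\mpl^2(1-\eta/2)}\,.
\end{equation}
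Gravity is attractive, and its strength depends on neither $c$ nor $\Lambda$. The preferred-frame parameters of the khronometric theory that governs short distances are proportional to $\eta$~\cite{BlasSanc}, so solar-system tests require $\eta$ to be small, roughly below $10^{-7}$.

The correction to GR vanishes as $\omega\to\infty$, so the linear response has no instantaneous term in the sense of KSS. Non-linearly, \cref{eq:ham} is algebraic in $N$ for $\eta=0$. For $\eta>0$ it is elliptic, as in Ho\v{r}ava gravity.

\subsection{UV insensitivity}

Matter couples only to the metric, so its loops generate functionals of the metric alone. Up to higher-curvature terms, they shift $\Lambda$ and $\mpl$. The first shift is absorbed by $\phi$. The second rescales the coefficients in \cref{eq:action}, which for the cancellation need only satisfy inequalities.

For phonon and graviton loops we give a power-counting argument only. The spurious symmetry $(\phi,\Lambda)\to(\phi+b,\Lambda-b)$ ensures that $\Lambda$ appears only through $E$. The symmetry $\phi\to f(\phi)$ is broken only by $E$ and $P$, so, as in Ref.~\cite{BlasSib}, corrections that break it are proportional to the small breaking terms. These are of order $H^2$ on the scaling solutions below. In particular, the operator $\dot n^2$ should have a coefficient of order $H^2/\mathcal{M}^2$, where $\mathcal{M}$ is the cutoff. Comparison with $\Sigma n^2$ puts the mode it introduces at $\omega\gtrsim\mathcal{M}$.

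For $c\sim1$ and small $\eta>0$, vacuum fluctuations of $n$ reach unity at $q\sim\mpl\sqrt{\eta/c_s}$. This estimate of the strong-coupling scale is independent of $H$ and $\Lambda$. For $\eta=0$ the corresponding scale, $(\mpl^2H^3)^{1/5}$, falls with the curvature. A small positive $\eta$ is therefore preferable, although the classical results hold in both cases.

\section{Relaxing solutions}
\label{sec:solutions}

\subsection{The global attractor}
\label{sec:global}

On a flat Friedmann background, \cref{eq:ham,eq:ray,eq:charge} and matter conservation reduce to
\begin{equation}\label{eq:ode}
c\dot K=\rho+p-W(\tau)\,;\qquad \dot\tau=1-K\tau\,;\qquad \dot\rho=-K(\rho+p)\,,
\end{equation}
together with the constraint
\begin{equation}\label{eq:E}
E=\frac c2K^2+\rho+\varepsilon(\tau)\,.
\end{equation}
The cosmological constant is absent from \cref{eq:ode}. Differentiating \cref{eq:E} and using \cref{eq:Legendre,eq:ode} gives
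\begin{equation}\label{eq:Edot}
\dot E=-v(\tau)<0\,,
\end{equation}
which is the relation $\dot\phi=v$. Every solution of \cref{eq:ode} thus solves the full theory for every $\Lambda$, with $\phi=-\Lambda-E$. The initial data are any $K_0$, any $\rho_0>0$ and any $\tau_0>0$. The constraint fixes the sign of the initial mismatch $E_0$, but its size is arbitrary.

We allow $w=p/\rho$ to be any smooth function of time and density with
\begin{equation}\label{eq:w}
-1<w_-\le w\le w_+<\infty\,.
\end{equation}
This covers mixtures of fluids. It also covers phase transitions, if $\Lambda$ is the vacuum energy of the final phase and the latent heat is counted in $\rho$. By \cref{eq:ham,eq:ray}, negative spatial curvature acts as a component with $\rho=-{}^{(3)}\!R/2$ and $w=-1/3$. Bianchi~I shear, with perfect-fluid matter, acts as one with $\rho=\sigma^2/2$ and $w=1$.

Our main result is the following. \emph{If $c>0$ and \cref{eq:Pcond,eq:w} hold, every solution exists for all future time, and}
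\begin{equation}\label{eq:main}
\Lambda+\phi\to0\,;\qquad H\to0\,;\qquad \dot H\to0\,;\qquad \rho\to0\,.
\end{equation}
The proof has three steps.

\begin{enumerate}
\item {\bf There is no singularity.} Since $E$ decreases and each term in \cref{eq:E} is non-negative, $\rho\le E_0$ and $|K|\le K_\mathrm{m}\equiv\sqrt{2E_0/c}$. The bounds $1-K_\mathrm{m}\tau\le\dot\tau\le1+K_\mathrm{m}\tau$ show that $\tau\ge\tau_\mathrm{m}\equiv\min(\tau_0,1/K_\mathrm{m})$, and that $\tau$ is bounded on finite time intervals. The derivatives of $\ln\rho$ and $\ln a$ are bounded. The solution therefore extends to $t=\infty$.

\item {\bf The charge density diverges.} We have $|\dot\tau/\tau|\le\Gamma\equiv K_\mathrm{m}+1/\tau_\mathrm{m}$. Suppose that $\tau\le\tau_1$ at arbitrarily late times. After each such time, $\tau\le e\tau_1$ for an interval $1/\Gamma$, during which $E$ drops by at least $v(e\tau_1)/\Gamma$. Infinitely many such drops contradict $E>0$. Hence $\tau\to\infty$, and so $\varepsilon\to0$ and $W\to0$.

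\item {\bf The mismatch vanishes.} Suppose that $E\to E_\infty>0$, and set $K_*=\sqrt{E_\infty/c}$. Whenever $|K|\le K_*$, \cref{eq:E} gives $\rho\ge E_\infty/2-\varepsilon$. At late times this implies
\begin{equation}
c\dot K\ge\tfrac14(1+w_-)E_\infty>0\,.
\end{equation}
The strip $|K|\le K_*$ is then crossed only upwards, and in finite time. Eventually either $K<-K_*$ forever or $K>K_*$ forever. In the first case $\rho$ grows exponentially, contradicting $\rho\le E_0$. In the second case $\dot\tau<1-K_*\tau$, so $\tau$ is bounded, contradicting step~2. Hence $E\to0$.
\end{enumerate}
\Cref{eq:E} now gives $K\to0$ and $\rho\to0$, and \cref{eq:ode} gives $\dot K\to0$. This proves \cref{eq:main}.

Weinberg's theorem does not apply, because $\tau$ never settles to a constant. Some matter or shear is needed, since it is what turns a contraction around, but any amount suffices. The potential need not be exactly linear. If $\phi$ is replaced by a potential whose slope lies between two positive constants, that slope multiplies the source in $\dot\tau$ and the right-hand side of \cref{eq:Edot}, and the three steps hold with adjusted constants.

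For barotropic matter the mechanism has a simple mechanical form. Take $Q=V\tau$, with $V=a^3$, as the time variable, and denote $\dd/\dd Q$ by a prime. Since $\dot Q=V$, we have $K=V'$ and
\begin{equation}\label{eq:particle}
cV''=\frac{\rho+p-W}{V}=-\frac{\partial}{\partial V}\Big[\rho(V)+\varepsilon(Q/V)\Big]\,.
\end{equation}
The volume moves like a particle of positive mass $c$ with energy $E$. Matter exerts a force on it. Vacuum energy would add only a constant to the potential.

\subsection{Inhomogeneous solutions}
\label{sec:inhom}

We now drop all symmetry assumptions. Let the slices be closed, connected manifolds that admit no metric of positive scalar curvature. The three-torus and all closed hyperbolic three-manifolds have this property~\cite{SchoenYau,GromovLawson}. Kleban and Senatore used the same topological input to study the onset of inflation~\cite{KlebanSenatore}. Consider a smooth solution on $\phi_0\le\phi<\phi_\infty$ whose matter obeys $\rho\ge0$ and $\rho+3p\ge0$.

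First, \emph{$\Lambda+\phi$ is negative on every slice.} The scalar curvature of the rescaled metric $N^\eta\gamma_{ij}$ is $N^{-\eta}\big({}^{(3)}\!R-2\eta D_iA^i-\frac12\eta^2A^2\big)$. By \cref{eq:ham} this equals
\begin{equation}
N^{-\eta}\left[cK^2+\sigma^2+2\rho+2\varepsilon-2E+\eta\left(1-\frac\eta2\right)A^2\right].
\end{equation}
It would be positive everywhere if $E\le0$, which the topology forbids. Hence $E>0$, the range of $\phi$ is finite, and $E$ decreases to a limit $E_\infty\ge0$.

Let $V$ now be the volume of a slice, so that $\bar\tau=Q/V$ is the mean charge density. The quantity $\bar N=1/v(\bar\tau)$ is a mean lapse: it lies between the least and greatest values of $N$ on the slice. We say that the solution lasts forever with bounded expansion if
\begin{equation}\label{eq:forever}
\int_{\phi_0}^{\phi_\infty}\bar N\,\dd\phi=\infty\,;\qquad \int\dd^4x\sqrt{-g}=\infty\,;\qquad K\le K_+
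\end{equation}
for some constant $K_+>0$. These conditions do not presuppose flatness; eternal de~Sitter expansion would satisfy them.

Second, \emph{every solution obeying \cref{eq:forever} has $\Lambda+\phi\to0$. Moreover, the four-volume averages of $K^2$, $\sigma^2$ and $\rho+3p$ tend to zero along a sequence of slices.}

To see this, note that $\bar N$ has a divergent integral over a finite range, so it is unbounded. There is thus a sequence $\phi_j\to\phi_\infty$ along which $V/Q\to0$. By \cref{eq:charge} the elapsed four-volume is $Q-Q_0$, so $Q\to\infty$. Let $\langle\cdots\rangle$ denote the four-volume average between $\phi_0$ and $\phi$. Since $V-V_0=(Q-Q_0)\langle K\rangle$, we have $V\le CQ$ for some constant $C$. It follows that
\begin{equation}
\langle v\rangle=\frac{1}{Q-Q_0}\int_{\phi_0}^{\phi}V\,\dd\tilde\phi\;\le\;\frac{CQ}{Q-Q_0}\int_{\phi_0}^{\phi}\frac{Q(\tilde\phi)}{Q(\phi)}\,\dd\tilde\phi\;\to\;0
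\end{equation}
by dominated convergence. Convexity gives $0\le-P\le\varepsilon(\tau_1)+\tau_1v$ for any fixed $\tau_1$. Taking $\tau_1$ large, we conclude that $\langle P\rangle\to0$.

Now integrate \cref{eq:ray} over the four-volume. The term $D^2N/N$ drops out on each slice, and $\dot K=\nabla_\mu(Ku^\mu)-K^2$. The result is
\begin{equation}
\left\langle 2E+2cK^2+2\sigma^2+(\rho+3p)+\varepsilon\right\rangle=\frac{3c}{Q-Q_0}\left[\int\dd^3x\sqrt\gamma\,K\right]_{\phi_0}^{\phi}-3\langle P\rangle\,.
\end{equation}
The slice integral is at most $K_+V$, so the upper limit of the right-hand side along $\phi_j$ is at most zero. Each of the five terms on the left is non-negative, so each average tends to zero. Since $\langle E\rangle\ge E_\infty$, we obtain $E_\infty=0$, as claimed.

This result is conditional on \cref{eq:forever}. In the homogeneous case we proved long-time existence, whereas here we assume it.

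\subsection{Examples}
\label{sec:examples}

It remains to show that matter still controls the expansion. Our first example contains no mass scale:
\begin{equation}\label{eq:scalefree}
P=-\frac32\left(\kappa v^2\right)^{1/3}\,;\qquad W=2\varepsilon=3\Sigma=\frac{\kappa}{\tau^2}\,,
\end{equation}
where $\kappa>c/3$ is dimensionless. Take finitely many fluids with $\rho_i+p_i=C_iV^{-1-w_i}$ and $C_i>0$. Let $w=w_1$ be the smallest of the distinct values $w_i$, with $-1<w<1$, and define
\begin{equation}
y=\frac{2}{3+w}\,;\qquad \kappa_w=\kappa-cy(1-y)\,;\qquad s=\ln Q\,;\qquad V=Q^y\,x(s)\,.
\end{equation}
Then $\frac12<y<1$ and $\kappa_w>0$, and \cref{eq:particle} becomes
\begin{equation}\label{eq:osc}
c\,x_{ss}+c(2y-1)x_s+\kappa_wx=\sum_iC_iz_i\,x^{-2-w_i}\,;\qquad z_i=e^{-y(w_i-w)s}\,.
\end{equation}
By \cref{eq:main}, $V\to\infty$, so $s\to\infty$. The function
\begin{equation}
F=\frac c2x_s^2+\frac{\kappa_w}{2}x^2+\sum_i\frac{C_iz_i}{1+w_i}\,x^{-1-w_i}
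\end{equation}
obeys
\begin{equation}
\frac{\dd F}{\dd s}=-c(2y-1)x_s^2-y\sum_i\frac{w_i-w}{1+w_i}\,C_iz_i\,x^{-1-w_i}\le0\,.
\end{equation}
Since $z_1=1$, the orbit of the autonomous system for $(x,x_s,z_i)$ stays in a compact set with $x>0$. By LaSalle's invariance principle it approaches the largest invariant set on which $\dd F/\dd s=0$. That set is the single point with $x_s=0$, $z_{i>1}=0$ and $x^{3+w}=C_1/\kappa_w$.

It follows that $K\tau=y+x_s/x\to y$, that $\dot\tau\to1-y$, and that $(\rho+p)\tau^2\to\kappa_w$. Hence, \emph{for every $\Lambda$ and all initial data,}
\begin{equation}\label{eq:track}
Ht\to\frac{2}{3(1+w)}\,;\qquad \frac{\rho}{3H^2}\to\Omega_w=\frac{3\kappa(3+w)^2}{4(1+w)}-\frac{3c}{2}\,.
\end{equation}
This is the expansion law of GR with no cosmological constant, and with a positive effective gravitational constant. Linearizing \cref{eq:osc} for a single fluid shows that deviations oscillate with amplitude $a^{-3(1-w)/4}$. The condition \eqref{eq:weak} holds on the attractor, because $3\kappa_w-\kappa/3\ge8\kappa/3-3c/4>0$.

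The choice $\kappa=(4+6c)/27$, with $c<4/3$, gives $\Omega_0=1$ and $\Omega_{1/3}=(25-3c)/27$. The matter era then has the standard expansion rate, and for small $c$ the radiation era expands about $4\%$ too fast. This is somewhat more than nucleosynthesis allows~\cite{BBN}, and the model has no late acceleration.

Our second example removes both defects. Take the history
\begin{equation}\label{eq:LCDM}
3H^2=\rho_\mathrm{rad}+\rho_\mathrm{dust}+\Lambda_*\,,
\end{equation}
where $\Lambda_*>0$ is unrelated to $\Lambda$. It has $\dot K=-\frac32(\rho+p)$. Define $\tau=V^{-1}\int_0^tV\dd t$, which solves $\dot\tau=1-K\tau$. Then
\begin{equation}
K\tau=\int_0^1\dd z\,\frac{K(V)}{K(zV)}\,.
\end{equation}
Because $K^2$ is a sum of powers of $V$ with positive coefficients, $\ln K$ is convex in $\ln V$, with slope between $-2/3$ and $0$. Thus $K\tau$ is non-decreasing and $3/5\le K\tau<1$. In particular $\tau$ increases, and we can define a function $W(\tau)$ by
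\begin{equation}
W=\left(1+\tfrac32c\right)(\rho+p)
\end{equation}
up to any chosen final time. The resulting $v=W/\tau$ decreases from infinity. Continuing it to larger $\tau$ with a decreasing, integrable tail gives a $P$ that obeys \cref{eq:Pcond}. By construction \cref{eq:ode} holds. \emph{For this one function $P$, the history \eqref{eq:LCDM} is an exact solution, up to the chosen time, for every $\Lambda$.}

This solution has no growing homogeneous mode if $c<10/3$. Setting $V\to V(1+\Delta)$ in \cref{eq:particle} and linearizing gives $c\,(V^2\Delta')'+\mu\Delta=0$, where
\begin{equation}
\mu=\sum_i(1+w_i)\rho_i\left[3+w_i+\left(1+\frac32c\right)\left(\frac{(1+w_i)K\tau}{1-K\tau}-2\right)\right]
\end{equation}
and the sum runs over radiation and dust. The properties of $K\tau$ make each bracket positive and non-decreasing. Since each $V^2\rho_i$ increases, so does $V^2\mu$. Therefore
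\begin{equation}
\left[\Delta^2+\frac{c\,(V^2\Delta')^2}{V^2\mu}\right]'=c\,(V^2\Delta')^2\left(\frac{1}{V^2\mu}\right)'\le0\,,
\end{equation}
and the amplitude of $\Delta$ cannot grow.

In this example $\Lambda_*$ and the density at matter--radiation equality are put into $P$ by hand. Their values are not explained, but they are independent of the vacuum energy.

\section{Conclusions}
\label{sec:conc}

The Minkowski solutions of a shift-symmetric superfluid can be reached only by tuning a conserved charge. We have removed this tuning with a linear potential, which makes the charge grow, and a $K^2$ term, which makes the kinetic energy of the conformal mode positive. The uncancelled vacuum energy is then a Lyapunov function. It tends to zero for all flat or open Friedmann and Bianchi~I data containing matter, and for all long-lived inhomogeneous solutions with bounded expansion and suitable topology. Radiation and matter still set the expansion law. The theory keeps the massless tensors, the single ghost-free phonon and the unscreened Newtonian limit of the KSS model.

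Several questions remain open. We have not treated positively curved universes or proved long-time existence for inhomogeneous data. Data far from the attractor can pass through contractions and bounces, during which inhomogeneities may grow. Stability under phonon and graviton loops rests on power counting, and we know of no UV completion that produces a non-analytic $P$ and $c>0$. Any such completion must violate Lorentz invariance, since the phonon is superluminal. Finally, the superfluid also cancels a nearly constant inflaton potential, so the origin of primordial perturbations needs a separate study.

\appendix

\section{Derivation of the field equations}
\label{app:eqs}

Write $\xi=\frac23+c$. On slices of constant $\phi$, the superfluid and $\Lambda$ contribute the Lagrangian
\begin{equation}
N\sqrt\gamma\left[P+E+\frac\xi2K^2+\frac\eta2A^2\right];\qquad v=\frac{\partial_t\phi}{N}\,;\qquad K=\frac{\partial_t\ln\sqrt\gamma-D_iN^i}{N}\,.
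\end{equation}
Varying with respect to $N$, $N^i$ and $\gamma_{ij}$ gives the energy density, momentum density and stress:
\begin{align}
\rho^\mathrm{s}&=\varepsilon-E+\frac\xi2K^2+\eta\left(D_iA^i+\frac12A^2\right);\qquad J^\mathrm{s}_i=\xi D_iK\,;\\
S^\mathrm{s}_{ij}&=\left[P+E-\xi\left(\dot K+\frac12K^2\right)+\frac\eta2A^2\right]\gamma_{ij}-\eta A_iA_j\,.
\end{align}
Two projections of the Einstein equations are
\begin{equation}
{}^{(3)}\!R+\frac23K^2-\sigma^2=2\rho_\mathrm{tot}\,;\qquad \dot K+\frac13K^2+\sigma^2-\frac{D^2N}{N}=-\frac12\left(\rho_\mathrm{tot}+3p_\mathrm{tot}\right).
\end{equation}
Inserting the sources, and using $D^2N/N=D_iA^i+A^2$, gives \cref{eq:ham,eq:ray}. The $\phi$ equation is equivalent to energy conservation for the superfluid,
\begin{equation}\label{eq:cons}
\dot\rho^\mathrm{s}+K\rho^\mathrm{s}+K^{ij}S^\mathrm{s}_{ij}+D^iJ^\mathrm{s}_i+2A^iJ^\mathrm{s}_i=0\,.
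\end{equation}

We now linearize about a flat Friedmann solution. The field $\phi$ is unperturbed, so $\delta E=0$ and $\delta v=-vn$. It follows that
\begin{equation}
\delta\varepsilon=-\Sigma n\,;\qquad \delta P=Wn\,;\qquad \delta(NW)=\Sigma n\,;\qquad D_iA^i=-q^2n\,.
\end{equation}
The $\xi$ contributions to the first three terms of \cref{eq:cons} cancel. After multiplying by $N$, what remains to first order is
\begin{equation}
\partial_t(\varepsilon-E)-KNW+\eta(\partial_t+K)D_iA^i+\xi D^2K=0\,.
\end{equation}
Its perturbation is \cref{eq:lin1}. The perturbation of \cref{eq:ray} is
\begin{equation}
3c\left(\partial_t\delta K-\dot Kn\right)+2cK\delta K=\left[(2-\eta)q^2+3W-\Sigma\right]n+\delta\rho+3\delta p\,,
\end{equation}
which becomes \cref{eq:lin2} on using $c\dot K=\rho+p-W$.

Finally, a source with $J_i=\partial_ij$ has comoving density perturbation $\delta\rho-Kj$. For the superfluid, $\delta\rho^\mathrm{s}=\xi K\delta K-\cD n$ and $j=\xi\delta K$, so this equals $-\cD n$.

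\section{A uniform bound on scalar perturbations}
\label{app:bound}

Take a fluid with constant $0\le w<1$. Let $\delta=\delta\rho/(\rho+p)$, and let $\theta$ be the divergence of its velocity relative to the superfluid. The continuity and Euler equations are
\begin{equation}
\dot\delta=-\theta-\delta K-Kn\,;\qquad \dot\theta=-(2-3w)H\theta+q^2(n+w\delta)\,.
\end{equation}
Together with \cref{eq:lin1,eq:lin2} they form a closed system. To remove the term $q^2n$, define $\beta=q^2/\cB$ and $\vartheta=\theta-3c\beta\,\delta K$. \Cref{eq:lin2} then gives
\begin{equation}
\dot\vartheta=wq^2\delta-(2-3w)H\theta+c\left(2K\beta-3\dot\beta\right)\delta K-(1+3w)(\rho+p)\beta\,\delta\,.
\end{equation}
Consider the norm
\begin{equation}
\cE=\frac{\cB\cD}{\cA}\,n^2+3c\,(\delta K)^2+\frac{\delta^2}{t^2}+\frac{\vartheta^2}{1+wq^2t^2}\,.
\end{equation}

On the attractor \eqref{eq:track}, each of $\cA$, $\cB$ and $\cD$ has the form $b_1q^2+b_2/t^2$ with $b_2>0$. The constant $b_1$ is positive for $\cA$ and $\cB$, and non-negative for $\cD$. The following statements therefore hold uniformly in $k$. The quantities $\beta$, $t\dot\beta$ and $\cA/\cB$ are bounded. The logarithmic derivatives of $\cD$ and of the weights in $\cE$ are $\oo(1/t)$. Each of $n/t$, $\delta K$, $\delta/t$ and $\vartheta/\sqrt{1+wq^2t^2}$ is $\oo(\sqrt\cE)$.

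Only two pairs of terms in $\dot\cE$ are not manifestly $\oo(\cE/t)$. The first pair is $\mp2\cB n\,\delta K$, and it cancels. The second is
\begin{equation}
2\vartheta\delta\left(\frac{wq^2}{1+wq^2t^2}-\frac1{t^2}\right)=-\frac{2\vartheta\delta}{t^2(1+wq^2t^2)}=\oo(\cE/t)\,.
\end{equation}
Hence $|\dot\cE|\le C\cE/t$, and
\begin{equation}
\cE(t)\le(t/t_0)^C\,\cE(t_0)\,,
\end{equation}
with $C$ independent of $k$. No mode grows faster than a fixed power of time, as for ordinary gravitational clustering. On any other flat Friedmann solution with this fluid, the same calculation applies on each compact time interval once $k$ is large enough that $\cB\ge(1-\eta/2)q^2$. One replaces $t$ in $\cE$ by a constant, and again obtains a growth rate independent of $k$.

As a check, take $k\to0$ and $\theta=0$ on the dust attractor, where $K=2/t$, $\tau=t/3$ and $\rho=(9\kappa-2c)/t^2$. Solutions with $n,\ t\,\delta K,\ \delta\propto t^\nu$ require
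\begin{equation}
(3\nu-2)\left[c\left(\nu^2+\nu-6\right)+27\kappa\right]=0\,.
\end{equation}
The root $\nu=2/3$ is the usual growing density mode. The other two have real part $-1/2$ and agree with the linearization of \cref{eq:osc}.

\begin{thebibliography}{99}

\bibitem{Weinberg} S.~Weinberg, \emph{The cosmological constant problem}, Rev.\ Mod.\ Phys.\ {\bf 61} (1989) 1.

\bibitem{Fab4} C.~Charmousis, E.~J.~Copeland, A.~Padilla and P.~M.~Saffin, \emph{General second order scalar-tensor theory, self tuning, and the Fab Four}, arXiv:1106.2000.

\bibitem{AppLin} S.~Appleby and E.~V.~Linder, \emph{The well-tempered cosmological constant}, arXiv:1805.00470.

\bibitem{KhanTaylor} A.~Khan and A.~Taylor, \emph{A minimal self tuning model to solve the cosmological constant problem}, arXiv:2201.09016.

\bibitem{Tadpole} S.~Appleby and R.~C.~Bernardo, \emph{Tadpole cosmology: self tuning without degeneracy}, arXiv:2202.08672.

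\bibitem{Abbott} L.~F.~Abbott, \emph{A mechanism for reducing the value of the cosmological constant}, Phys.\ Lett.\ B {\bf 150} (1985) 427.

\bibitem{MukRan} S.~Mukohyama and L.~Randall, \emph{A dynamical approach to the cosmological constant}, hep-th/0306108.

\bibitem{Alberte} L.~Alberte, P.~Creminelli, A.~Khmelnitsky, D.~Pirtskhalava and E.~Trincherini, \emph{Relaxing the cosmological constant: a proof of concept}, arXiv:1608.05715.

\bibitem{GKR} P.~W.~Graham, D.~E.~Kaplan and S.~Rajendran, \emph{Relaxation of the cosmological constant}, arXiv:1902.06793.

\bibitem{Martens} P.~Martens, S.~Mukohyama and R.~Namba, \emph{Reheating after relaxation of large cosmological constant}, arXiv:2205.11754.

\bibitem{EmeKli} V.~Emelyanov and F.~R.~Klinkhamer, \emph{Possible solution to the main cosmological constant problem}, arXiv:1109.4915.

\bibitem{Bauer} F.~Bauer, J.~Sol\`a and H.~\v{S}tefan\v{c}i\'c, \emph{Dynamically avoiding fine-tuning the cosmological constant: the ``Relaxed Universe''}, arXiv:1006.3944.

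\bibitem{BraxVal} P.~Brax and P.~Valageas, \emph{Cosmological cancellation of the vacuum energy density}, arXiv:1903.04825.

\bibitem{Mu} C.~Mu, S.~Tian, S.~Cao and Z.-H.~Zhu, \emph{Inflation driven by a bare cosmological constant and its graceful exit}, arXiv:2603.23263.

\bibitem{Tian} S.~X.~Tian, \emph{Gravitational caloric theory: from early dark energy to a wide variety of gravitational phenomena}, arXiv:2608.07318.

\bibitem{Sequester} N.~Kaloper and A.~Padilla, \emph{Sequestering the standard model vacuum energy}, arXiv:1309.6562.

\bibitem{Lapse} J.~Khoury, B.~Muntz and A.~Padilla, \emph{A lapse in the cosmological constant problem}, arXiv:2604.08659.

\bibitem{KSS} J.~Khoury, J.~Sakstein and A.~R.~Solomon, \emph{Superfluids and the cosmological constant problem}, arXiv:1805.05937.

\bibitem{GC} N.~Arkani-Hamed, H.-C.~Cheng, M.~A.~Luty and S.~Mukohyama, \emph{Ghost condensation and a consistent infrared modification of gravity}, hep-th/0312099.

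\bibitem{Starting} P.~Creminelli, M.~A.~Luty, A.~Nicolis and L.~Senatore, \emph{Starting the Universe: stable violation of the null energy condition and non-standard cosmologies}, hep-th/0606090.

\bibitem{Horava} P.~Ho\v{r}ava, \emph{Quantum gravity at a Lifshitz point}, arXiv:0901.3775.

\bibitem{BPS1} D.~Blas, O.~Pujol\`as and S.~Sibiryakov, \emph{Consistent extension of Ho\v{r}ava gravity}, arXiv:0909.3525.

\bibitem{BPS2} D.~Blas, O.~Pujol\`as and S.~Sibiryakov, \emph{Models of non-relativistic quantum gravity: the good, the bad and the healthy}, arXiv:1007.3503.

\bibitem{qtheory} F.~R.~Klinkhamer and G.~E.~Volovik, \emph{Towards a solution of the cosmological constant problem}, arXiv:0907.4887.

\bibitem{HT} M.~Henneaux and C.~Teitelboim, \emph{The cosmological constant and general covariance}, Phys.\ Lett.\ B {\bf 222} (1989) 195.

\bibitem{BlasSanc} D.~Blas and H.~Sanctuary, \emph{Gravitational radiation in Ho\v{r}ava gravity}, arXiv:1105.5149.

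\bibitem{BlasSib} D.~Blas and S.~Sibiryakov, \emph{Technically natural dark energy from Lorentz breaking}, arXiv:1104.3579.

\bibitem{SchoenYau} R.~Schoen and S.-T.~Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann.\ Math.\ {\bf 110} (1979) 127.

\bibitem{GromovLawson} M.~Gromov and H.~B.~Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ.\ Math.\ IH\'ES {\bf 58} (1983) 83.

\bibitem{KlebanSenatore} M.~Kleban and L.~Senatore, \emph{Inhomogeneous anisotropic cosmology}, arXiv:1602.03520.

\bibitem{BBN} J.~Alvey, N.~Sabti, M.~Escudero and M.~Fairbairn, \emph{Improved BBN constraints on the variation of the gravitational constant}, arXiv:1910.10730.

\end{thebibliography}

\end{document}
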